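# Two mutually repelling random walks on $\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two nearest neighbour walks on $\mathbb Z$, each repelled by the local time of the other, with weights that decay at least exponentially. For every repulsion strength and all starting points, the walks almost surely meet only finitely often. They split $\mathbb Z$ into two half-lines, and each site is visited infinitely often by exactly one of them. Under diffusive scaling they converge to two independent reflected Brownian motions on opposite sides of the origin.

## 1. Introduction

### 1.1. Historical background

Let $X_t,Y_t$, $t\in\mathbb Z_+$, be nearest neighbour walks on $\mathbb Z$, with local times
$$\ell^X_t(x):=\#\{0\le s\le t:X_s=x\},\qquad \ell^Y_t(x):=\#\{0\le s\le t:Y_s=x\}.$$
Fix a decreasing weight function $w$. Given the past $\mathcal F_t$, the two walks step independently, with
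$$\mathbf P(X_{t+1}=x\pm1\mid\mathcal F_t,\,X_t=x)=\frac{w(\ell^Y_t(x\pm1))}{w(\ell^Y_t(x+1))+w(\ell^Y_t(x-1))}\tag{1.1}$$
and the same rule with $X$ and $Y$ exchanged. Are these walks recurrent? The question goes back to Benjamini and Tóth (we quote this attribution from memory of [2]). The closest results known to us are the following.

1. Chen [2] studied vertex repulsion between two walks on a finite complete graph. For strong repulsion, the occupation measures have asymptotically small overlap. Rosales, Prado and Pires [9] treated complete graphs with weights exponential in the proportions of visits.
2. Prado, Coletti and Rosales [6] considered two walks on $\mathbb Z$ which interact through the proportions of their left and right steps, rather than through local times. They proved recurrence for weak repulsion and transience for strong repulsion.
3. Each walk in (1.1) moves among conductances that decrease adaptively in time. Amir, Benjamini, Gurel-Gurevich and Kozma [1] proved that such a walk on a half-line is recurrent if the conductances stay bounded above and below. Without a lower bound it can be transient.

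The models in the first two items reduce to finite dimensional stochastic approximation, which is not available for (1.1). For exponential weights it is easy to build a permanent wall between the walks with positive probability. The difficulty is the almost sure statement, because a failed attempt can leave arbitrarily deep traps behind.

We use a Ray–Knight description of the local times, together with an anti-concentration argument for their gradients. The branching representation of edge crossings is due to Knight [4]. The potential martingale of Lemma 2.1 is the usual tool for changing conductances, see [3] and [1].

In Section 2 we state the technical lemmas and prove Theorem 1.1. Section 3 contains the proofs of Theorem 1.2 and Corollary 1.3. The technical lemmas are proved in Section 4.

### 1.2. The walks considered and the main results

The starting points $X_0,Y_0$ are arbitrary and deterministic. We assume that $w:\mathbb Z_+\to(0,1]$ satisfies
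$$w(0)=1,\qquad w(k+1)\le q\,w(k)\quad\text{for some }q<1\text{ and all }k.\tag{1.2}$$
This includes $w(k)=e^{-\beta k}$ for every $\beta>0$.

**Theorem 1.1.** *Almost surely there is $\chi\in\{-1,+1\}$ such that $\chi(X_t-Y_t)>0$ for all large $t$.*

**Theorem 1.2.** *Almost surely there is $a\in\mathbb Z$ such that the sets of sites visited infinitely often by the two walks are $[a,\infty)$ and $(-\infty,a-1]$. The first belongs to $X$ if $\chi=1$, and to $Y$ otherwise.*

Thus neither walk is recurrent on $\mathbb Z$, neither tends to infinity, and neither is trapped in a finite set.

**Corollary 1.3.** *As $n\to\infty$, in the topology of locally uniform convergence,*
$$n^{-1/2}\big(X_{\lfloor nt\rfloor},Y_{\lfloor nt\rfloor}\big)_{t\ge0}\Longrightarrow\big(\chi|B_t|,-\chi|B'_t|\big)_{t\ge0},$$
*where $B,B'$ are standard Brownian motions and $\chi,B,B'$ are independent.*

Polynomially decaying weights and higher dimensions are not covered here.

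## 2. The order of the walks

### 2.1. The basic construction

We drive the walks by independent uniform variables $U^X_t,U^Y_t$. A walk steps to the right at time $t$ if its variable is at most the corresponding probability in (1.1). Put $r_0:=|X_0|+|Y_0|+1$. The constants $c,C$ may depend on $w$ and change from line to line. All statements below also hold after exchanging the walks or reflecting $\mathbb Z$.

The walk $X$ sees the conductances and resistances
$$c_t(x):=w(\ell^Y_t(x))\,w(\ell^Y_t(x+1))\le1,\qquad R_t(x,y):=\sum_{u=x}^{y-1}\frac1{c_t(u)},$$
where $c_t(x)$ belongs to the edge $\langle x,x+1\rangle$. The steps of $Y$ are governed by the gradient
$$G_t(x):=\ell^X_t(x+1)-\ell^X_t(x-1).$$

**Lemma 2.1.** *Let $r$ be a stopping time with $Y_r<X_r=b$. Run the process until $X=b+1$ or $Y\ge X$, and call this an excursion. The following hold conditionally on $\mathcal F_r$, and also if we condition in addition on all of $U^Y$.*

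1. *For $y\le b$, the excursion hits $y$ with probability at most $R_r(b,b+1)/R_r(y,b+1)$.*
2. *The probability that $X$ steps left onto a site with $\ell^Y\ge k$ during the excursion is at most $q^k/c_r(b)$.*
3. *For $z<b$, the expected time until the excursion ends or hits $z$ is at most $2(b-z)/c_r(b)$.*

*Proof.* As long as $Y<X$, the steps of $Y$ do not change the conductances to the right of $X$. Hence $R_{t-1}(X_t,b+1)$, started from $1/c_r(b)$ and stopped at the end of the excursion, is a nonnegative martingale. The maximal inequality gives 1 and 2.

For the same reason, $\sum_{u=X_t}^b2(u-z)/c_{t-1}(u)$ has drift $-2/(c_t(x-1)+c_t(x))\le-1$ at any site $x>z$. This gives 3. $\square$

We also need two bounds for a reflected chain $Z$ on a half-line $[v,\infty)$, with fixed conductances in $(0,1]$ that equal $1$ on $[b-1,\infty)$:
$$\mathbf E\,\#\{\text{visits to }b\text{ in a given time interval of length }s\}\le C\sqrt s,\tag{2.1}$$
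$$\mathbf P(Z_s\in A)\le C|A|^{1/2}s^{-1/4}\quad\text{if }Z_0\in\{b,b+1\}.\tag{2.2}$$
The first holds because each visit is followed by an absence longer than $s$ with probability at least $c/\sqrt s$. Return probabilities at even times are non-increasing, so they are at most $C/\sqrt s$. Then (2.2) follows from reversibility and the Cauchy–Schwarz inequality.

With constants depending on the conductances, (2.1) holds at every site, and every return time has tail at most $C/\sqrt s$.

### 2.2. Technical lemmas

Let $T_n$ be the first time at which $|X|\vee|Y|\ge n$. These times are almost surely finite. Otherwise there is a largest site $x$ visited infinitely often by one of the walks. Both local times at $x+1$ are then bounded, so the probability of stepping from $x$ to $x+1$ is bounded below, a contradiction.

From now on $n$ runs through the powers of two. Set
$$h:=\lceil\log^3n\rceil,\quad L:=h^{5A+15},\quad J:=2h^{A+1}L,\quad W:=3J,\quad N:=\lfloor n^{1/4}\rfloor,$$
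where $A$ is the constant of Lemma 2.3.

A step of $Y$ is *steep* if $\ell^X$ at its destination exceeds $\ell^X$ at the other neighbour by at least $h$. Given the past, a step is steep with probability at most $q^h$, which is smaller than any power of $1/n$.

The first lemma says that a walk leaves a rough local time profile on ground which the other has not reached.

**Lemma 2.2.** *Almost surely, for all large $n$, the following holds. If $a\in[r_0,n]$, $t\le T_n$, $X$ has visited $a+L$ by time $t$, and $Y$ has not visited $a$ before time $t$, then*
$$\sum_{x=a+2}^{a+L-1}G_t(x)_+\ge L^{6/5}.$$
*In particular $G_t(x)\ge h$ for some $x\in[a+2,a+L-1]$.*

The second shows that one walk often gets far ahead of the other.

**Lemma 2.3.** *There is an integer $A=A(w)\ge1$ such that almost surely, for all large $n$ and all $s\in[h^{10},n]$, the following holds. Every interval of length $sh^A$ in $[r_0,n]$ whose right end is ever visited contains an interval $[a,a+s]$ such that one of the walks reaches $a+s$ before the other visits $a$.*

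Together these imply that no walk can leave a long thin trail.

**Lemma 2.4.** *Almost surely, for all large $n$ and all $t\in[4hJ,T_n]$, there is a site within distance $W$ of $\max_{s\le t}Y_s$ at which $\ell^Y_t\ge h$.*

Let $\tau_n$ be the first time at which one walk is at distance at least $N$ from the set of sites visited so far by the other. Lemma 2.3 with $s=N$ gives $\tau_n\le T_{n/2}$ for all large $n$. The main step is the next lemma.

**Lemma 2.5.** *Almost surely, for all large $n$, the difference $X_t-Y_t$ is non-zero and has constant sign on $[\tau_n,\tau_{2n}]$.*

### 2.3. Proof of Theorem 1.1

The times $\tau_n$ are finite and non-decreasing, and $\tau_n\ge N-r_0\to\infty$. The intervals $[\tau_n,\tau_{2n}]$ for large $n$ therefore cover all large times, and consecutive intervals share an endpoint. Lemma 2.5 gives the theorem. $\square$

## 3. The territories of the walks

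By Theorem 1.1 and symmetry, we may fix an integer $t_0\ge1$ and work on the event that $Y_t<X_t$ for all $t\ge t_0$.

*Proof of Theorem 1.2.* **Step 1: the overlap is thin.** We claim that for all large $t$,
$$\ell^X_t(y)\le\log^2t\ \text{ for }y\le Y_t,\qquad \ell^Y_t(y)\le\log^2t\ \text{ for }y\ge X_t.\tag{3.1}$$

Call a time $r\ge t_0$ *free* if $X_r>\mu_r:=\max_{t_0\le s\le r}Y_s$. The time $t_0$ is free, and $c_r(X_r)\ge w(t_0)^2$ at every free time. Apply Lemma 2.1(2) with $k=\log^2r$. By Borel–Cantelli, in the excursion started at any large free time $r$, all left steps land on sites with $\ell^Y<\log^2r$. In each of the finitely many other excursions started at free times, these values of $\ell^Y$ are bounded, by the same lemma.

The maximum $\mu$ can increase only at free times. Hence every step of $X$ after $t_0$ belongs to the excursion started at the last preceding free time. So at all large times $t$, left steps of $X$ land on sites with $\ell^Y<\log^2t$.

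Now let $y\ge X_t$. If the last visit of $Y$ to $y$ is late enough, $X$ has stepped left onto $y$ since that visit. Otherwise $\ell^Y_t(y)$ is bounded by a constant independent of $t$ and $y$. This proves the second inequality in (3.1), and the first is symmetric.

**Step 2: $Y$ is bounded above and $X$ is bounded below.** By Lemma 2.4, at time $4hJ$ there is a site $x$ with $|x|\le5hJ$ and $\ell^X(x)\ge h>\log^2n$. By (3.1), $Y$ stays to the left of $x$ during $[4hJ,n]$. Therefore $Y\le5hJ$ up to time $n$. Symmetrically, $X\ge-5hJ$ up to time $n$.

Suppose that $Y$ first reaches some $x\ge r_0$ at a time $t\in[n/2,n]$. By (3.1), $X$ has spent at most $11hJ\log^2n$ steps in $(-\infty,x]$. Its first $\log^2n$ excursions to the right of $x$ have therefore lasted at least $n/4$ steps in total.

Until $Y$ visits $x$, these are simple random walk excursions. Summing over $x\le5hJ$, the probability of this event is at most $ChJn^{-1/2}\log^2n$, which is summable over powers of two. Hence $\sup Y<\infty$, and symmetrically $\inf X>-\infty$.

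**Step 3: the recurrent sets are half-lines.** Beyond $\sup Y+1$ the steps of $X$ are fair, so $X$ visits some site infinitely often.

Suppose that $X$ visits $x$ infinitely often but $x+1$ only finitely often. The conditional Borel–Cantelli lemma forces $\ell^Y_t(x+1)\to\infty$. Since $X>Y$, the walk $X$ is then to the right of $x+1$ infinitely often, a contradiction.

Thus $X$ visits infinitely often exactly the sites of some $[a,\infty)$, and $Y$ those of some $(-\infty,b]$. As $X$ visits $a-1$ only finitely often, $\ell^Y_t(a-1)\to\infty$, so $b\ge a-1$.

It remains to exclude $b\ge a$. Fix such $a,b$, and enlarge $t_0$ so that $X\ge a$ and $Y\le b$ after $t_0$. Constants may now depend on $\mathcal F_{t_0}$. The excursions of $X$ to the right of $b+1$ are those of a fixed chain, so their lengths have tail at most $C/\sqrt s$. At each visit to $b+1$, the walk steps to $b$ with probability at least $w(\ell^Y(b))/2$.

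**Step 4: the case $a<b$.** Let $t$ be a late visit of $Y$ to $b$. By (3.1), $X$ has spent at most $C\log^2t$ steps in $[a,b]$. The tail bound then implies that it has made at least $t^{1/3}$ visits to $b+1$.

If $w(\ell^Y_{t-1}(b))\ge t^{-1/4}$, at least $t^{1/20}$ of these visits were followed by a step to $b$. This follows from Borel–Cantelli applied to the uniform variables used at these visits. It contradicts (3.1), so
$$w(\ell^Y_{t-1}(b))<t^{-1/4}\le\exp\Big(-\tfrac14\sqrt{\ell^X_t(b)}\Big).$$

Apply this to the first visit of $Y$ to $b$ after the $i$-th visit of $X$ to $b$. At the latter visit we get $w(\ell^Y(b))\le e^{-\sqrt i/4}$ for large $i$.

Also $\ell^Y(b-1)\ge\ell^Y(b)$ eventually. Indeed, every late visit of $Y$ to $b$ comes from $b-1$, and infinitely many visits to $b-1$ are followed by $b-2$.

So at its $i$-th visit to $b$, the walk $X$ steps to $b-1$ with probability at most $Ce^{-\sqrt i/4}$. It does so only finitely often, contradicting $a\le b-1$.

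**Step 5: the case $a=b$.** Let $E$ be the event under consideration. On $E$, there are infinitely many times at which one walk is at $b$ and has at least as large a local time there as the other. By Lévy's zero–one law, it suffices to bound the conditional probability of $E^c$ from below at these times. Say $X=b$ and $\ell^X(b)\ge\ell^Y(b)=j$, with $j$ large.

Until $X$ steps to $b-1$ or $Y$ steps to $b$, the walks follow independent fixed chains. These are $X'$, reflected at $b$, and $Y'$, reflected at $b-1$.

Each return time $\theta_k$ of $X'$ to $b$ consists of two steps and a geometric number of excursions from $b+1$. The mean of this number is at most $2/w(j)$. Hence
$$\mathbf P(\theta_k>s)\le \mathbf E(\theta_k\wedge s)/s\le C/(w(j)\sqrt s).$$
With probability at least $1/2$, we therefore have $w(j)\sqrt{\theta_k}\le Ck^2$ for all $k\ge1$.

During the $k$-th return period, each visit of $Y'$ to $b-1$ produces a step to $b$ with probability at most $Cw(j)q^{k-1}\le1/2$. On the event just described, (2.1) bounds the conditional mean of the sum of all these probabilities by $C\sum_k k^2q^k$.

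Thus, with probability bounded below, no such step is ever produced. Then either $X$ visits $b-1$ or $Y$ never returns to $b$. In both cases $E$ fails. $\square$

*Proof of Corollary 1.3.* Let $S^X,S^Y$ be the independent simple random walks driven by $U^X,U^Y$. Fix $m$ and work on the event $\{\chi=1,\ \sup Y<m\}$.

By Theorem 1.2, $X$ eventually coincides with a fixed null recurrent chain on a half-line. So it spends $o(n)$ of its first $n$ steps in $(-\infty,m]$.

Let $S'$ be the sum of the increments of $S^X$ at times when $X>m$. The martingale $S^X-S'$ has quadratic variation $o(n)$ on our event, so it is negligible on the diffusive scale.

The process $(X-m)_+-S'$ is non-decreasing, and increases only when $X$ steps from $m$ to $m+1$. Hence
$$X_n=S'_n-\min_{k\le n}S'_k+O(1).$$
The same argument applies to $Y$ and to the case $\chi=-1$.

Convergence in Donsker's theorem is mixing in the sense of Rényi [7], so the limit of $(S^X,S^Y)$ is independent of $\chi$. Lévy's identity for reflected Brownian motion finishes the proof. $\square$

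## 4. Proof of lemmas

### 4.1. Roughness of the local time

*Proof of Lemma 2.2.* Until $Y$ visits $a$, the steps of $X$ along the edges of $[a,\infty)$ form an initial segment of a reflected simple random walk $S$. Translate $a$ to $0$. Except with probability $e^{-cn}$, the walk $S$ passes $n$ within $n^3$ steps.

Generate $S$ from independent stacks of fair arrows at the positive sites. At a given time, let $V(x)$ be the number of jumps $x\to x+1$ made so far. Counting visits gives
$$G(x)\ge V(x+1)+V(x)-V(x-1)-V(x-2),\qquad x\ge2.$$

Put $x_0=\lfloor L/2\rfloor$. There are two cases, according to the current position of $S$.

- If $S\le x_0$, then for $x>x_0$, $V(x)$ is the number of right arrows at $x$ preceding the $V(x-1)$-th left arrow.
- If $S>x_0$, then for $1\le x\le x_0$, $V(x-1)$ is one plus the number of left arrows at $x$ preceding the $V(x)$-th right arrow.

Thus $Z_k=V(x_0\pm k)$, with the appropriate sign, belongs to one of two families of chains. These are defined from the stacks and indexed by $Z_0\le n^3$. They are critical branching processes with geometric offspring, with no immigrant or one immigrant per generation respectively.

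Since $S$ has visited $L$, we have $Z_k\ge1$ for $k\le L/3$. Set $\Gamma_k=Z_{k+3}+Z_{k+2}-Z_{k+1}-Z_k$. It suffices to show that each chain, except with probability $e^{-cL^{1/10}}$, either hits zero by generation $L/3$ or satisfies
$$\sum_{k\le L/3-3}(\pm\Gamma_k)_+\ge L^{6/5}\quad\text{for both signs.}$$

Let $m=\lceil L^{9/10}\rceil$. From any state in $[1,m]$, the chain leaves $[1,m]$ within $m$ generations with probability at least $(m/(m+1))^m\ge1/e$. Without immigration, this is the extinction probability from $m$ individuals. With immigration, $Z_m-1$ dominates a geometric variable of mean $m$. So, outside an event of the required probability, a surviving chain exceeds $m$ by generation $L/4$.

After $k$ further generations, the descendants of one individual have mean $1$ and second moment $2k+1$. The lower tail bound for sums of nonnegative variables gives $\mathbf P(Z\le m/2)\le e^{-m/(8(2k+1))}$ at that generation. We may therefore assume that the chain stays above $m/2$ for the next $L^{4/5}$ generations.

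Given $Z_k=z$ large, the central limit theorem shows that each of $\Gamma_k\ge\sqrt z$ and $\Gamma_k\le-\sqrt z$ has probability at least $c$. Use every third $k$ and a binomial tail bound. Both sums are then at least $cL^{4/5}L^{9/20}\ge L^{6/5}$, except with probability $e^{-cL^{4/5}}$.

Since $L^{1/10}\ge h$, a union bound over $a$ and $Z_0$ and Borel–Cantelli finish the proof. $\square$

### 4.2. Long leads and thick sites

*Proof of Lemma 2.3.* Put $B=h^2$ and $d=\lceil C\log h\rceil$, with $C$ large. A *trial* starts when a site $a\ge r_0$ is first visited by either walk, say by $X$. It has three parts and stops as soon as one of them fails.

(a) $X$ runs to $a+4$ and then makes $d$ round trips to $a+3$. Meanwhile $Y$ steps left whenever it is at $a+1$. Each prescribed step of $X$ has probability at least $1/2$, and each of $Y$ at least $w(1)/2$. So this part succeeds with probability at least $h^{-C}$. Afterwards $G(a+2)\ge d$.

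(b) $X$ reaches $a+B$ before $a+3$, in a time between $B^{3/2}$ and $B^3$, and $Y$ does not pass $a+2$. This has probability at least $1/(2B)-B^3q^d\ge1/(4B)$. By the pigeonhole principle, some $y\in[a+4,a+B-1]$ then has $\ell^X(y)\ge h$.

(c) $X$ reaches $a+B+s$ before $a+B-1$, within $n^3$ steps, and $Y$ does not reach $y$. The conductance of $\langle a+1,a+2\rangle$ seen by $Y$ is $w(1)^2$. By Lemma 2.1(2), applied at the visits of $Y$ to $a+2$, the requirement on $Y$ fails with probability at most $Cn^3q^h$. So this part succeeds with probability at least $1/(2s)$.

A successful trial produces the required interval $[a+B,a+B+s]$. Each trial succeeds with conditional probability at least $h^{-C}/s$. It advances the joint maximum of the walks by at most $B+C\log s\le2B$ on average. After a failure, start a new trial at the next unvisited site.

Let $k=\lceil sh^C\rceil$. The probability that $k$ trials are started and all fail is at most $1/e$. The probability that they use more than $30Bk$ sites is at most $1/10$. So a stretch of length $31Bk$ is crossed without a success inside it with conditional probability at most $1/2$.

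For large $A$, an interval of length $sh^A$ contains $h$ disjoint such stretches. The resulting bound $2^{-h}$ survives a union bound over $s$ and the interval. $\square$

*Proof of Lemma 2.4.* We first show that if $[a,a+J]\subset[r_0,n]$ and $Y$ first reaches $a+J$ at a time $t\le T_n$, then $\ell^Y_t\ge h$ somewhere in $[a,a+J]$. Suppose not.

By Lemma 2.3, this interval contains $2h$ blocks $[a',a'+L]$ with disjoint interiors, each crossed by one walk before the other enters it. If that walk is $Y$ for some block, Lemma 2.2 gives a site of the block with $\ell^Y\ge h$. So it is $X$ for every block.

The walk $Y$ visits $a$ fewer than $h$ times. Hence it makes its first crossing of some block without visiting $a$, and this crossing lasts at most $h(J+1)$ steps.

By Borel–Cantelli, we may assume that $Y$ makes no steep step within $h(J+1)$ steps of its first visit to any site of $[r_0,n]$. Then $G(x)<h$ when $Y$ passes $x$ during the crossing. In the meantime, each step of $X$ lowers at most one gradient, by one. At the start of the crossing we must therefore have had
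$$\sum_{x=a'+2}^{a'+L-1} G(x)_+\le hL+h(J+1)\le6h^{A+2}L<L^{6/5}.$$
This contradicts Lemma 2.2.

If the maximum of $Y$ is at least $r_0+J$, apply this result to the last $J+1$ sites up to the maximum. Otherwise, if $Y$ has reached $-r_0-J$, apply it to $[-r_0-J,-r_0]$. In the remaining case $Y$ has visited at most $3J$ sites, and the pigeonhole principle applies. $\square$

### 4.3. Persistence of the order

We use the Kolmogorov–Rogozin inequality [8], see also [5]. If $\xi_i$ are i.i.d. integer-valued variables with $\max_y\mathbf P(\xi_1=y)\le1-\eta$, then
$$\max_y\mathbf P(\xi_1+\dots+\xi_k=y)\le C(k\eta)^{-1/2}.\tag{4.1}$$

The plan is as follows. The walk $Y$ rarely comes out beyond its heavily visited sites, so $X$ is unlikely to be nearby when it does. The delicate case is that $Y$ enters the region which $X$ visits often, where the two walks could become correlated. We show that all gradients in this region are large whenever $Y$ arrives. Then $Y$ is either turned back or falls into a deep trap while $X$ is far away.

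*Proof of Lemma 2.5.* We count time from $\tau_n$, keeping the accumulated local times. By symmetry, assume that $X$ starts at $y_0+N$, where $y_0$ is the maximum of $Y$ so far.

We may assume that $\tau_n\le T_{n/2}$ and that the conclusion of Lemma 2.4 holds at time $\tau_n$. We also discard the event on which the conclusion of Lemma 2.2 fails at scale $n$.

Call an event *negligible* if its conditional probability given the initial state is at most $N^{-c}$. By Borel–Cantelli, it suffices to show that the order is kept until $\tau_{2n}$ outside a negligible event. Set
$$b=y_0+3W,\quad \delta=\tfrac1{100},\quad Q=N^{2-\delta},\quad k_0=\lceil N^{1-\delta}\rceil,\quad\Delta=N^{1+3\delta},\quad\varepsilon=N^{-9/10}.$$
Note that $h,W=N^{o(1)}$.

Call a site *thick* if $\ell^Y\ge h$ there, and let $z_t\ge y_0-W$ be the rightmost thick site. A time $t$ is a *probe* if $Y_t>z_{t-1}$. Each site hosts at most $h$ probes. So there are at most $K:=4Wh$ probes before $Y$ passes $b$.

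After $X$ first hits $b$, divide its path into *cycles*. A cycle consists of an *inner part*, from $b$ to the first visit to $b+1$, and an *outer part*, back to $b$.

Let $\zeta$ be the first time at which one of the following occurs.

- (S) $X$ reaches $b+2N$.
- (F1) $Y\ge X$, or $Y$ reaches $b-1$.
- (F2) $Y$ makes a steep step.
- (F3) $X_t\le z_{t-1}$.
- (F4) The time reaches $N^3$, or $N^{1+\delta}$ cycles are completed, or the total duration of the inner parts exceeds $\Delta$.

If only (S) occurs at $\zeta$, then $\tau_{2n}$ has been reached with the order unchanged. Since $N^3\le n/2$, everything takes place before $T_n$.

Before $\zeta$, the steps of $X$ from $[b,\infty)$ are fair. The event (F2) is negligible, and so is (F3), by Lemma 2.1(2). By Lemma 2.1(3), each inner part has mean duration at most $8W$. Each outer part reaches $b+2N$ with probability $1/(2N)$. The mean time spent outside inner parts before $\zeta$ is $O(N^2)$. Hence (F4) is negligible too.

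We discard these events. It remains to exclude (F1), which can now occur only at a probe.

We will use the following **comparison**. Let $Y'$ be driven by $U^Y$, but with $\ell^X$ frozen at some time $r$. Suppose that

- $Y'=Y$ up to a time $r'\ge r$;
- $\ell^X$ does not change on $(-\infty,z_{r'}]$ during $[r,r']$;
- $Y'$ has no probe in $[r',r'']$.

Then $Y'=Y$ up to $r''\wedge\zeta$. Indeed, $X$ stays to the right of $z=z_{r'}$, so the steps of $Y$ from sites below $z$ are unaffected. At $z$, additional visits of $X$ to $z+1$ can only favour a step to the left.

**Step 1: the first return of $X$.** Let $\tau$ be the hitting time of $b$ by $X$. By Lemma 2.2, initially $G(x)\ge h$ for some $x\in(y_0,y_0+W]$. Thus $Y\le y_0+W$ up to $\tau\wedge\zeta$. We may assume $\tau<\zeta$.

Until $\tau$, the walk $Y$ agrees with the walk frozen at time $0$, which depends only on $U^Y$. The time $\tau$ is a simple random walk passage time depending only on $U^X$, and its point probabilities are at most $CN^{-2}$. One of the first $K$ probes of the frozen walk therefore falls in $[\tau,\tau+Q]$ with probability at most $CKQN^{-2}$.

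By the comparison, outside a negligible event,
$$\text{there is no probe in }[\tau,(\tau+Q)\wedge\zeta].\tag{4.2}$$

**Step 2: the gradients are large.** Condition on $\mathcal F_\tau$, with $Y_\tau\le z:=z_\tau$. Put
$$p(z)=0,\qquad p(x)=1/R_\tau(x,b+1)\quad\text{for }z<x\le b.$$
This function increases from $0$ to $1$ over at most $4W$ steps. Choose $v\ge z$ with
$$p(v)\le\varepsilon,\qquad p(v+1)-p(v)\ge\frac{\varepsilon}{4W}.$$
We have $v\le y_0+W$, since $p\ge1/(2W)$ beyond that site. A cycle is *deep* if it hits $v$, and *shallow* otherwise. Let $\rho$ be the first time after $\tau$ at which $Y=v+1$.

Define an auxiliary process from time $\tau$, driven by the same uniform variables.

- During the first $k_0$ cycles, $Y$ is forced to step left at $z$, and $X$ is forced to step right at $z+1$.
- Afterwards the original rule applies, except that $Y$ is forced to step left at $v$.

During the first $k_0$ cycles, the auxiliary walks are independent fixed chains. The cycles are i.i.d., and each hits $x\ge z$ with probability $p(x)$.

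These cycles end at $\tau_1=\tau+H+\Lambda$, where $H$ and $\Lambda$ are the total outer and inner durations. Here $\mathbf E\Lambda\le8Wk_0$, and $H$ is the passage time of simple random walk over $k_0$ levels. So $\tau_1\le\tau+Q/2$ outside a negligible event. By (4.2), the auxiliary and true processes then agree before $\zeta\wedge\rho$, and (F1) does not occur up to $\tau_1$.

Let $\sigma_1<\sigma_2<\dots$ be the visits of the auxiliary $Y$ to $v$ from time $\tau_1$ on. We claim that, outside a negligible event,
$$|G_{\sigma_j}(x)|\ge h\quad\text{for all }x\in[v,b-2]\text{ and all }j\le h\text{ with }\sigma_j<\infty.\tag{4.3}$$

Let $\mathcal G$ be generated by $\mathcal F_\tau$, all of $U^Y$, the variables $(U^X_{\tau_1+s})_{s\ge1}$, and the indices and inner parts of the deep cycles among the first $k_0$. Given $\mathcal G$, the shallow inner parts are i.i.d. and independent of $H$.

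The auxiliary $Y$ never uses $\ell^X$ to the right of $v$. Hence both auxiliary paths after $\tau_1$ are functions of $\mathcal G$ and $\tau_1$. Consequently $G_{\sigma_j}(x)$ equals a function of $(\mathcal G,\tau_1)$ plus the sum of the contributions $\xi_i(x)$ of the shallow inner parts to the gradient at $x$.

The time $\tau_1$ still depends on these parts, through $\Lambda$. To remove this dependence, note that the law of $H$ is unimodal on its parity class, with maximum at most $Ck_0^{-2}$. Also, $\Lambda-k_0$ is even and nonnegative. So replacing $\tau_1$ by $\tau+H+k_0$ changes its joint law with $\mathcal G$ and the inner parts by at most
$$C\,\mathbf E\Lambda/k_0^2\le CW/k_0$$
in total variation. After this replacement, the shallow parts are independent of $\tau_1$ given $\mathcal G$.

We now check that $\xi=\xi_i(x)$ is sufficiently non-degenerate. An inner part consisting of one step gives $\xi=0$, so $\mathbf P(\xi=0)\ge1/2$. For $x=v$, we have $\xi\ne0$ whenever the part hits $v+1$. This has probability at least $\varepsilon/(4W)$.

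For $x>v$, let $E$ be the event that a cycle is shallow and hits $x$. Then $\mathbf P(E)\ge\varepsilon/(4W)$. On $E$, the inner part consists of a path to $x$, some loops at $x$ avoiding $v$ and $b+1$, and a final path to $b+1$. Let $\lambda$ be the total probability of one such loop.

With no loops we have $\xi>0$. Each loop visits exactly one of $x\pm1$, so adding a last loop to a part with $\xi=0$ makes $\xi\neq0$. Therefore
$$\mathbf P(E,\xi\ne0)\ge(1-\lambda)\mathbf P(E)+\lambda\,\mathbf P(E,\xi=0)\ge\mathbf P(E,\xi=0).$$

In all cases, the largest atom of $\xi$ under the shallow law is at most $1-\varepsilon/(8W)$. Outside a negligible event there are at least $k_0/2$ shallow cycles. By (4.1) and a union bound over $j$, $x$ and the value of the gradient, the remaining probability that (4.3) fails is at most
$$Ch^2W\Big(\frac{W}{k_0\varepsilon}\Big)^{1/2}=N^{-9/200+o(1)}.$$

**Step 3: deep cycles avoid the probes.** Return to the true process. Set $s_0=\tau_1$. Let $e_i$ be the first visit of $X$ to $v$ after $s_{i-1}$, and $s_i$ its next visit to $b+1$.

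By Lemma 2.1(1), each cycle hits $v$ by time $\zeta$ with conditional probability at most $\varepsilon$, even given $U^Y$. (If $v=z$, such a hit is the discarded event (F3).) Outside a negligible event, at most $I:=\varepsilon N^{1+2\delta}=N^{0.12}$ of the $e_i$ occur by time $\zeta$.

Let $Y^i$ be the walk frozen at $s_{i-1}$ and forced to step left at $v$. It is determined by $\mathcal F_{s_{i-1}}$ and $U^Y$, and has at most $K$ probes. It agrees with $Y$ at all times up to $e_i\wedge\zeta$ that precede $\rho$.

Suppose that $e_i\le\zeta$ and that a given probe time $t$ of $Y^i$ lies in $[e_i,e_i+2\Delta]$. Then a deep cycle starts in $[t-3\Delta,t]$. The argument for (2.1) bounds the expected number of cycles starting in this interval by $C\sqrt\Delta$. So this event has probability at most $C\varepsilon\sqrt\Delta$.

Summing over $i$ and the probes gives $CIK\varepsilon\sqrt\Delta=N^{-0.265+o(1)}$. At time $e_i$ the rightmost thick site is below $v$, so the forcing at $v$ does not affect the comparison. Thus, outside a negligible event,
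$$\text{there is no probe in }[e_i,(e_i+2\Delta)\wedge\zeta]\quad\text{whenever }e_i\le\zeta,\ e_i<\rho.\tag{4.4}$$

Next, put $D=4W+2h$. During $[s_{i-1},e_i)$ and before $\zeta\wedge\rho$, the walk $X$ follows a fixed chain reflected at $v+1$. This chain is independent of $U^Y$ given $\mathcal F_{s_{i-1}}$.

Apply (2.2) at those of the first $h$ visits of $Y^i$ to $v$ which occur at least $\Delta/2$ steps after $s_{i-1}$. A union bound of size $CIhD^{1/2}\Delta^{-1/4}=N^{-0.1375+o(1)}$ shows that, outside a negligible event,
$$X_{\sigma_j}>b+D\quad\text{whenever }j\le h,\ \ \sigma_j<\zeta\wedge\rho,\ \ \sigma_j\in[s_{i-1}+\Delta/2,\,e_i).\tag{4.5}$$

**Step 4: conclusion.** Assume (4.2)–(4.5).

Suppose first that $\rho>\zeta$. Then $Y\le v$ up to $\zeta$. The event (F1) would require a probe at a time when $X\le v$. Such a time lies in some $[e_i,e_i+\Delta]$, which is excluded by (4.4).

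Now let $\rho\le\zeta$ and put $t=\rho-1$. The time $\rho$ is a probe. By (4.2) and (4.4), we have $t=\sigma_j$ for some $j$, and $t\in[s_{i-1}+\Delta/2,e_i)$ for some $i$.

We claim that $j\le h$. Otherwise $Y$ stepped left at $\sigma_h$, so $G_{\sigma_h}(v)\ge h$ by (4.3) and the absence of steep steps. From that time on $v$ is thick, so $X$ stays to its right and $G(v)$ cannot decrease. The step at time $\rho$ would then be steep, a contradiction.

Hence (4.3) and (4.5) apply at time $t$. In particular $G_t(v)\le-h$, and $\ell^X$ does not change on $(-\infty,b]$ during the next $D$ steps.

By Lemma 2.2 with $a=y_0+W+1$, there is a smallest site $x^*>v$ with $G_t(x^*)\ge h$, and $x^*\le y_0+2W$. By (4.3), all gradients on $[v,x^*)$ are at most $-h$.

Since it makes no steep steps, $Y$ runs straight to $x^*$ and then oscillates between $x^*-1$ and $x^*$. Unless $\zeta$ comes first, $x^*$ becomes thick within $D$ steps, while $X$ is still to the right of $b$.

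From then until $\zeta$, the walk $X$ stays to the right of $x^*$. So $G(x^*)\ge h$ throughout, and $Y\le x^*<b-1$. Thus (F1) does not occur in this case either. $\square$
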